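\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,parskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ALL}{\mathtt{ALL}}
\newcommand{\UNI}{\mathtt{UNI}}
\newcommand{\LL}{\mathtt{L}}
\newcommand{\DD}{\mathtt{D}}
\newcommand{\RR}{\mathtt{R}}
\newcommand{\bS}{\mathbf{\Sigma}^0}
\newcommand{\bP}{\mathbf{\Pi}^0}
\newcommand{\bD}{\mathbf{\Delta}^0}
\newcommand{\ml}{Martin-L\"of }

\title{A classification of the probabilities of machine behaviour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a property of the output of a Turing machine, and consider the probabilities with which universal machines produce it from a random oracle. Barmpalias, Cenzer and Porter determined these numbers for several properties with up to four quantifiers. We determine them for every Borel property, relative to every sufficiently strong oracle. If the property is complete for a class $\bS_\xi$ or $\bP_\xi$, they are exactly the maximally random left-c.e.\ or right-c.e.\ reals of that level. For every other nontrivial property, universality imposes no restriction: each number in $(0,1)$ which is its probability on some machine, and in particular each rational, is its probability on a universal machine. We also obtain characterizations at all levels without an oracle. For example, the probabilities of a high$_n$ domain are exactly the $(n+4)$-random $\mathbf{0}^{(n+3)}$-left-c.e.\ reals in $(0,1)$. The corresponding lowness properties show that the oracle cannot be removed from the general theorem.
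\end{abstract}

\section{Introduction}
A machine whose oracle is produced by coin tosses has a random output, so each property of outputs has a probability. When the machine is universal, this number is often as algorithmically random as its definition permits. The first example was Chaitin's halting probability \cite{Chaitin}, and many others have followed. There are also natural properties to which a universal machine can give probability $1/2$.

In this paper we identify what separates the two behaviours. Relative to a sufficiently strong oracle there is no third one, and the topological complexity of the property decides which of the two occurs. In both cases we characterize the whole set of probabilities.

\subsection{Earlier work and the place of our results}
The halting probabilities of universal prefix-free machines are the \ml random left-c.e.\ reals in $(0,1)$, by Solovay \cite{Solovay}, Calude, Hertling, Khoussainov and Wang \cite{CHKW}, and Ku\v{c}era and Slaman \cite{KS}. Barmpalias and Dowe \cite{BD} found a similar characterization at the fourth level. Becher and Grigorieff \cite{BG} obtained $n$-random probabilities for every finite $n$, by transferring completeness results for index sets.

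Our starting point is the work of Barmpalias, Cenzer and Porter \cite{BCP1}. They showed that the probabilities of totality, on universal oracle machines, are the 2-random $\mathbf{0}'$-right-c.e.\ reals in $(0,1)$. For a cofinite or a computable domain one gets the 3-random $\mathbf{0}^{(2)}$-left-c.e.\ reals, and for a domain that computes $\emptyset'$ the 4-random $\mathbf{0}^{(3)}$-left-c.e.\ reals.

The pattern has exceptions. Becher, Figueira, Grigorieff and Miller \cite{BFGM} showed that for $n\geq 2$ the probability of halting with output in a given $\Sigma^0_n$ set is not $n$-random. In \cite{BCP2}, Barmpalias, Cenzer and Porter proved that the universal probabilities of printing a computable stream are all the differences of $\mathbf{0}'$-left-c.e.\ reals in $(0,1)$, including $1/2$. The survey \cite[Section 6.2]{Survey} raises the question of a general theorem behind the pattern, and presents this example as an obstacle.

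These works treat particular properties, or give sufficient conditions for randomness. We add
\begin{enumerate}[(1)]
\item a classification that covers all Borel properties, on a cone of oracles;
\item unrelativized characterizations, of both kinds, at every level;
\item natural properties for which the classification fails without an oracle.
\end{enumerate}
The main contribution is (1). It rests on two facts about the measures of sets in a Borel Wadge class, Lemmas \ref{sign} and \ref{magnify}, which to our knowledge are new.

\subsection{Machines, properties and probabilities}
We use two of the models of \cite{BCP1}. The output $M(X)$ of an \emph{oracle machine} is the partial function $n\mapsto M(X,n)$. A \emph{monotone machine} is a partial computable map on binary strings which preserves the prefix relation on its domain, and $M(X)$ is the supremum of its values on the prefixes of $X$. Our results hold for both models, except that statements about domains refer to oracle machines. A \emph{$Z$-machine} also has access to a fixed oracle $Z$.

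\begin{defi}[Universality]
Let $(M_e)$ be an effective list of the $Z$-machines of one model. A $Z$-machine $U$ is universal if there is a computable map $e\mapsto\sigma_e$ into a prefix-free set such that $U$ behaves on every input $\sigma_e\ast X$ as $M_e$ does on $X$. For monotone machines this is required of finite inputs.
\end{defi}
Thus for each $M$ there is a string $\sigma$ with $U(\sigma\ast X)=M(X)$ for all streams $X$. (In the monotone case, use a version of $M$ that maps the empty string to itself.)

We give names to outputs in order to measure the complexity of properties. Read $x\in\NN=\Nat^\Nat$ as a list of instructions, where $0$ means `do nothing'. For oracle machines, $\langle n,v\rangle+1$ sets the value at $n$ to $v$, unless it is already set. For monotone machines, a nonzero entry appends its parity to the output. Let $[x]$ be the resulting output. Step-by-step simulation shows that
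\begin{equation}\label{names}
\parbox{12cm}{the maps $X\mapsto M(X)$ given by $Z$-machines are exactly the maps $X\mapsto[F(X)]$, where $F:2^\omega\to\NN$ is total and $Z$-computable.}
\end{equation}
A \emph{property} is a set $P$ of outputs. It is \emph{nontrivial} if some outputs have it and some do not. Its complexity is that of $A_P=\{x : [x]\in P\}$; for instance totality is $\Pi^0_2$. All properties below are Borel. With $\mu$ the uniform measure, let $\Pr_M(P)=\mu\{X: M(X)\in P\}$ and
\begin{align*}
\ALL^Z(P)&=\{\textstyle\Pr_M(P) : M\text{ is a $Z$-machine}\},\\
\UNI^Z(P)&=\{\textstyle\Pr_U(P) : U\text{ is a universal $Z$-machine}\}.
\end{align*}

For a $Z$-computable ordinal $\xi\geq1$, let $Z^{[\xi]}$ be $Z^{(\xi-1)}$ if $\xi$ is finite and $Z^{(\xi)}$ otherwise. The $\Sigma^0_\xi(Z)$ subsets of $\Nat$ are the sets c.e.\ in $Z^{[\xi]}$ (see \cite{AK}). We write
\begin{itemize}
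\item $\LL^Z_\xi$ for the set of reals that are left-c.e.\ relative to $Z^{[\xi]}$;
\item $\RR^Z_\xi$ for the members of $\LL^Z_\xi\cap(0,1)$ that are \ml random relative to $Z^{[\xi]}$;
\item $\DD^Z_\xi$ for the set of differences of two members of $\LL^Z_\xi$.
\end{itemize}
We omit $Z$ when it is empty. So $\RR_n$ consists of the $n$-random $\mathbf{0}^{(n-1)}$-left-c.e.\ reals in $(0,1)$, and $1-\RR_n$ of their right-c.e.\ counterparts. Boldface letters denote the topological Borel classes.

\subsection{Characterizations of the universal probabilities}
Our main result is the following.

\begin{thm}[Classification of Borel properties]\label{main}
Let $P$ be a nontrivial Borel property, and let $\xi\geq1$ be least such that $P$ is $\bS_\xi$ or $\bP_\xi$. There is an oracle $Z_\ast$ such that the following hold for all $Z\geq_T Z_\ast$.
\begin{enumerate}[(a)]
\item If $P$ is not $\bP_\xi$, then $\UNI^Z(P)=\RR^Z_\xi$.
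\item If $P$ is not $\bS_\xi$, then $\UNI^Z(P)=1-\RR^Z_\xi$.
\item If $P$ is both $\bS_\xi$ and $\bP_\xi$, then $G=\Rat+\ALL^Z(P)$ is a vector space over $\Rat$, its members are $Z^{[\xi]}$-computable, and
\[
\UNI^Z(P)=\ALL^Z(P)\cap(0,1)=G\cap(0,1).
\]
In particular, every rational in $(0,1)$ is the probability of $P$ on a universal $Z$-machine.
\end{enumerate}
\end{thm}

Cases (a) and (b) are those in which $A_P$ is Wadge complete for $\bS_\xi$ or $\bP_\xi$. So, on a cone, completeness is necessary as well as sufficient for universal machines to give random probabilities. Moreover, if $1/2$ is not a universal probability of $P$, then all its universal probabilities are maximally random.

The theorem also accounts for the example in \cite{BCP2}. Printing a computable stream is a $\Sigma^0_3$ property. As there are only countably many computable streams, it is also a difference of two $\bS_2$ properties. It is neither $\bS_2$ nor $\bP_2$, so it falls under (c).

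When the relevant reductions are effective, no oracle is needed. Say that $P$ is \emph{$\Sigma^0_\xi(Z)$-hard} if for every $\Sigma^0_\xi(Z)$ class $C\subseteq2^\omega$ there is a $Z$-machine $M$ such that $M(X)\in P\Leftrightarrow X\in C$ for almost all $X$. Define $\Pi^0_\xi(Z)$-hardness in the same way.

\begin{thm}[Hard properties]\label{hard}
Let $Z$ be any oracle, possibly empty, and let $\xi\geq 1$ be a $Z$-computable ordinal.
\begin{enumerate}[(a)]
\item If $P$ is $\Sigma^0_\xi(Z)$ and $\Sigma^0_\xi(Z)$-hard, then $\UNI^Z(P)=\RR^Z_\xi$.
\item If $P$ is $\Pi^0_\xi(Z)$ and $\Pi^0_\xi(Z)$-hard, then $\UNI^Z(P)=1-\RR^Z_\xi$.
\item If $P$ is a finite Boolean combination of $\Sigma^0_\xi(Z)$ properties, and is both $\Sigma^0_\xi(Z)$-hard and $\Pi^0_\xi(Z)$-hard, then $\UNI^Z(P)=\DD^Z_\xi\cap(0,1)$.
\end{enumerate}
\end{thm}

Parts (a) and (b) are the general form of the method of \cite{BCP1}, whose characterizations for oracle and monotone machines are instances with $\xi\leq4$. For finite $\xi$, their randomness half is a variant of the results of \cite{BG}. Part (c) extends the phenomenon of \cite{BCP2} to every level.

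Call an arbitrary set $A$ \emph{high$_n$} if $\emptyset^{(n+1)}\leq_T A^{(n)}$, and \emph{low$_n$} if $A^{(n)}\leq_T\emptyset^{(n)}$. The first assertion below, for $n=0$, is the highest characterization in \cite{BCP1}.

\begin{thm}[Highness for oracle machines]\label{high}
Let $n\geq0$. The probabilities that a universal oracle machine computes a function with high$_n$ domain are exactly the $(n+4)$-random $\mathbf{0}^{(n+3)}$-left-c.e.\ reals in $(0,1)$. The probabilities that the domain is $A_0\oplus A_1$, with exactly one of $A_0,A_1$ high$_n$, are exactly the reals in $\DD_{n+4}\cap(0,1)$.
\end{thm}

\begin{prop}[Lowness for oracle machines]\label{low}
Let $n\geq1$. The probability that a universal oracle machine computes a function with low$_n$ domain is $\mathbf{0}^{(n+2)}$-left-c.e., but it is neither $\mathbf{0}^{(n+2)}$-computable nor $(n+3)$-random.
\end{prop}

Such a probability is irrational. It is too complex to be in $\RR_\xi$ or $1-\RR_\xi$ for $\xi\leq n+2$, and not random enough for $\xi\geq n+3$. So the oracle $Z_\ast$ in Theorem \ref{main} is necessary, even for arithmetical properties.

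\section{Background and notation}
We refer to \cite{DH} for randomness, \cite{Soare} for computability and \cite{Kechris} for descriptive set theory. We write $0.X$ for the real with binary expansion $X$, and $\neg B$ for the complement of $B$.

\subsection{Borel classes and measure}
For Borel $B\subseteq\NN\times2^\omega$ let $m_B(z)=\mu\{X:(z,X)\in B\}$. The next lemma is standard.

\begin{lem}[Measures of Borel classes]\label{measure}
If $B$ is $\bS_\xi$, then so is $\{z:m_B(z)>q\}$ for each rational $q$. If $\xi$ is $Z$-computable, the measures of the $\Sigma^0_\xi(Z)$ classes are exactly the members of $\LL^Z_\xi\cap[0,1]$.
\end{lem}
\begin{proof}
The first claim is clear for $\xi=1$. For $\xi>1$, write $B$ as an increasing union of sets $B_i\in\bP_{\zeta_i}$ with $\zeta_i<\xi$. Then $m_B(z)>q$ if and only if, for some $i$ and some rational $r>q$, the condition $m_{\neg B_i}(z)>1-r$ fails. The claim follows by induction. The induction is effective, so the measure of a $\Sigma^0_\xi(Z)$ class has a $\Sigma^0_\xi(Z)$ left cut. Conversely, $\alpha\in\LL^Z_\xi\cap[0,1]$ is the measure of the $\Sigma^0_\xi(Z)$ class $\{X:0.X<\alpha\}$.
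\end{proof}

In particular, if $C$ is $\bD_\xi$ then both $\{z:m_C(z)>q\}$ and $\{z:m_C(z)<q\}$ are $\bS_\xi$.

\subsection{Random left-c.e.\ reals}
We use the relativized characterization of random left-c.e.\ reals as the Solovay complete ones \cite{Solovay,CHKW,KS}, in the algebraic form due to Downey, Hirschfeldt and Nies \cite{DHN}; see \cite[Chapter 9]{DH}. For $\alpha\in\LL^Z_\xi\cap(0,1)$,
\begin{equation}\label{solovay}
\alpha\in\RR^Z_\xi\iff\text{for each $\beta\in\LL^Z_\xi$ there is a rational $\epsilon>0$ with $\alpha-\epsilon\beta\in\LL^Z_\xi$.}
\end{equation}

\subsection{Wadge classes}
The \emph{Wadge class} of $A\subseteq\NN$ consists of the continuous preimages of $A$. We use these classes on $\NN$ and on $\NN\times2^\omega$, which is homeomorphic to $\NN$. The dual of $\Gamma$ is $\check\Gamma=\{\neg B:B\in\Gamma\}$, and $\Gamma$ is \emph{non-selfdual} if $\Gamma\neq\check\Gamma$. The classes $\{\emptyset\}$ and $\{\NN\}$ are \emph{trivial}. Every other Wadge class contains both the empty set and the whole space. Wadge's lemma \cite[Theorem 21.14]{Kechris} says that, for Borel Wadge classes,
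\begin{equation}\label{wadge}
\text{if $\Gamma\not\subseteq\Lambda$ then $\check\Lambda\subseteq\Gamma$.}
\end{equation}

For $1\leq\zeta<\omega_1$, let $S_\zeta(\Gamma_0,\Gamma_1,\dots)$ be the class of sets
\begin{equation}\label{form}
B=\Big(A_0\setminus\bigcup_{p\geq1}C_p\Big)\cup\bigcup_{p\geq1}(A_p\cap C_p),
\end{equation}
where $A_0\in\Gamma_0$, each $A_p$ with $p\geq1$ is in $\bigcup_{i\geq1}\Gamma_i$, and the $C_p$ are pairwise disjoint $\bS_\zeta$ sets. \emph{Descriptions} are the well-founded trees generated by two rules:
\begin{itemize}
\item each trivial class has a one-node description, of level $\omega_1$;
\item descriptions of $\Gamma_0,\Gamma_1,\dots$, all of level at least $\zeta$, combine into a description of $S_\zeta(\Gamma_0,\Gamma_1,\dots)$, of level $\zeta$.
\end{itemize}

\begin{thm}[Louveau and Saint-Raymond \cite{LSR}]\label{lsr}
The classes that have a description are exactly the non-selfdual Borel Wadge classes.
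\end{thm}

These are the `second type descriptions'; see also \cite[Definition 5.1.2 and Theorem 5.1.3]{Lecomte}. There the trivial level is written $0$, and passing to the dual is a separate rule. The dual of $S_\zeta(\Gamma_0,\Gamma_1,\dots)$ is $S_\zeta(\check\Gamma_0,\check\Gamma_1,\dots)$, so that rule can be moved to the leaves, as we have done. The \emph{rank} of a class is the least rank of a tree describing it. Dual classes have the same rank.

\section{Probabilities of hard properties}
In this section we prove Theorems \ref{hard} and \ref{high} and Proposition \ref{low}. We write $\ALL$ and $\UNI$ when $Z$ and $P$ are fixed.

\subsection{From arbitrary machines to universal machines}
The set $\ALL$ is closed under convex combinations with rational weights. Indeed, divide $[0,1]$ into intervals whose lengths are the weights. Read $X$ until the interval containing $0.X$ is known, which happens almost surely. Then run the corresponding machine on the unread part of $X$.

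The next lemma isolates the way in which machines are combined in \cite{BCP1}.

\begin{lem}[Universal probabilities]\label{cone}
Let $K\supseteq\Rat$ be a set of reals closed under addition and under multiplication by positive rationals. Suppose that $K\cap(0,1)\subseteq\ALL\subseteq K$. Then $\UNI$ consists of the $\alpha\in K\cap(0,1)$ such that for each $\beta\in K$ there is a rational $\epsilon>0$ with $\alpha-\epsilon\beta\in K$.
\end{lem}
\begin{proof}
Let $U$ be universal and let $\alpha=\Pr_U(P)$. Suppose that $U$ simulates $M$ after a string of length $c$. For each other string $\tau$ of that length let $U_\tau(X)=U(\tau\ast X)$. Then
\begin{equation}\label{split}
\alpha=2^{-c}\,{\textstyle\Pr_M(P)}+2^{-c}\sum_\tau{\textstyle\Pr_{U_\tau}(P)}.
\end{equation}
Taking $\Pr_M(P)=1/2$ shows that $\alpha\in(0,1)$. Given $\beta\in K$, choose a rational $q$ with $\beta+q\in(0,1)$, and $M$ with $\Pr_M(P)=\beta+q$. Then \eqref{split} gives $\alpha-2^{-c}\beta\in K$.

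Conversely, let $\alpha$ satisfy the condition. Fix a universal $V$ and let $\gamma=\Pr_V(P)$. For all large $c$ we have $\alpha-2^{-c}\gamma\in K$, and the real $(\alpha-2^{-c}\gamma)/(1-2^{-c})$ lies in $K\cap(0,1)$. For one such $c$, let $N$ be a machine with this probability. Let $U$ run $V$ after the prefix $0^c$, and run $N$ after every other prefix of length $c$. Then $U$ is universal and $\Pr_U(P)=\alpha$.
\end{proof}

\begin{lem}[Vector spaces of probabilities]\label{vector}
If $0,1\in\ALL$ and $G=\Rat+\ALL$ is a vector space over $\Rat$, then $\UNI=\ALL\cap(0,1)=G\cap(0,1)$.
\end{lem}
\begin{proof}
Let $\beta\in G\cap(0,1)$, and choose a positive integer $k$ with $1/k<\min(\beta,1-\beta)$. Since $k\beta\in G$, we can write $\beta=q+\alpha/k$ with $q\in\Rat$ and $\alpha\in\ALL$. Then $0\leq q\leq1-1/k$. So $\beta$ is a rational convex combination of $\alpha$, $1$ and $0$, and $\beta\in\ALL$. Now apply Lemma \ref{cone} with $K=G$.
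\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}]
In case (a), \eqref{names} and Lemma \ref{measure} give $\ALL=\LL^Z_\xi\cap[0,1]$. Apply Lemma \ref{cone} with $K=\LL^Z_\xi$, and then \eqref{solovay}. Case (b) follows by taking complements.

In case (c), the indicator of $\{X:M(X)\in P\}$ is an integer combination of indicators of $\Sigma^0_\xi(Z)$ classes, since these classes are closed under finite intersections. Hence $\ALL\subseteq\DD^Z_\xi$. Conversely, given $\alpha,\beta\in\LL^Z_\xi$, choose integers $i,j$ such that $2\alpha+i$ and $j-2\beta$ lie in $[0,1]$. Both numbers are in $\ALL$, by hardness and Lemma \ref{measure}. So is their average, which differs from $\alpha-\beta$ by a rational. Thus $\Rat+\ALL=\DD^Z_\xi$. Hardness also gives $0,1\in\ALL$, so Lemma \ref{vector} applies.
\end{proof}

\subsection{Randomness of highness probabilities}
We need three classical facts. The first two are the relativized forms of Yates' completeness theorem \cite[Corollary XII.1.7]{Soare} and of the Sacks jump theorem \cite[Section VIII.3]{Soare}. Both constructions are uniform in the oracle, so the indices do not depend on $X$. For the third see \cite{Kautz}.
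\begin{enumerate}[(i)]
\item For each $\Sigma^0_4$ class $C$ there is $e$ such that $X\in C\Leftrightarrow X'\leq_T X\oplus W^X_e$ for all $X$.
\item For each $e$ there is $i$ such that $(X\oplus W_i^X)'\equiv_T X'\oplus W_e^{X'}$ for all $X$.
\item For each $m$, almost all $X$ satisfy $X^{(m)}\equiv_T X\oplus\emptyset^{(m)}$.
\end{enumerate}
The induction in the next proof is the one used by Schwarz for index sets \cite[Section XII.4]{Soare}.

\begin{lem}[From a $\Sigma^0_{n+4}$ class to an oracle machine]\label{highhard}
Having a high$_n$ domain is a $\Sigma^0_{n+4}$-hard property.
\end{lem}
\begin{proof}
We claim that for each $\Sigma^0_{n+4}$ class $C$ there is $e$ such that, for all $X$,
\[
X\in C\iff X^{(n+1)}\leq_T(X\oplus W_e^X)^{(n)}.
\]
For $n=0$ this is (i). If $C$ is $\Sigma^0_{n+5}$, then $C=\{X:X'\in D\}$ for a $\Sigma^0_{n+4}$ class $D$. Take $e$ for $D$ by induction, and $i$ for $e$ by (ii). Then $X\in C$ if and only if $X^{(n+2)}$ is computable from $(X'\oplus W_e^{X'})^{(n)}\equiv_T(X\oplus W_i^X)^{(n+1)}$. This proves the claim.

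Given $C$ and its index $e$, let $M(X)$ have domain $A=X\oplus W_e^X$. Since $X\leq_T A^{(n)}$, fact (iii) shows that for almost all $X$ the conditions $X^{(n+1)}\leq_T A^{(n)}$ and $\emptyset^{(n+1)}\leq_T A^{(n)}$ are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
If $A$ is the domain of $[x]$, then $A^{(n)}$ and $\emptyset^{(n+1)}$ are uniformly computable from $x^{(n+1)}$. The existence of a Turing reduction between them is therefore $\Sigma^0_3$ in $x^{(n+1)}$, hence $\Sigma^0_{n+4}$ in $x$. The first assertion follows from Lemma \ref{highhard} and Theorem \ref{hard}(a).

The second property is a Boolean combination of two $\Sigma^0_{n+4}$ properties. Use Lemma \ref{highhard} to produce $A_0$. Taking $A_1=\emptyset$ gives $\Sigma^0_{n+4}$-hardness, and taking $A_1=\emptyset'$ gives $\Pi^0_{n+4}$-hardness. Apply Theorem \ref{hard}(c).
\end{proof}

\subsection{Lowness probabilities are less random}
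The test in the following proof is adapted from \cite[Section 4.4]{BCP1}; compare \cite{BFGM}.

\begin{proof}[Proof of Proposition \ref{low}]
Let $P$ be the property, $Y=\emptyset^{(n+2)}$ and $D=\{e:W_e\text{ is low}_n\}$. By Schwarz's theorem \cite[Section XII.4]{Soare}, $D$ is $\Sigma^0_{n+3}$-complete. So it is $Y$-c.e.\ and not $Y$-computable.

Fix any machine $M$. Let $w_e$ be the probability that the domain of $M(X)$ is $W_e$ if $e$ is the least index of $W_e$, and let $w_e=0$ otherwise. Both conditions involved are $\Pi^0_2$, so $(w_e)$ is uniformly $\emptyset''$-computable. As $n\geq1$, the sum $\sum_e w_e$ is $Y$-computable. There are countably many low$_n$ sets, and a set that is enumerated with positive probability is c.e.\ \cite{dL}. Therefore
\[
\alpha:={\textstyle\Pr_M(P)}=\sum_{e\in D}w_e,
\]
which is $Y$-left-c.e.

Let $\alpha_s$ be the sum of the first $s$ terms, in a $Y$-computable enumeration of $D$ without repetitions. Given $k$, use $Y$ to find $N$ with $\sum_{e\geq N}w_e<2^{-k-1}$, and put $\delta=2^{-k-2}/(N+1)$. The set $V_k=\bigcup_s(\alpha_s-\delta,\alpha_s+\delta)$ contains $\alpha$ and is uniformly $\Sigma^0_1(Y)$. Its measure is at most
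\[
2\delta+\sum_s\min(2\delta,\alpha_{s+1}-\alpha_s)\leq2\delta(N+1)+2^{-k-1}=2^{-k}.
\]
Hence $\alpha$ is not $(n+3)$-random.

Finally, consider the machine whose output has domain $W_e$ on oracles beginning with $1^{2e+1}0$, and domain $\emptyset'$ on oracles beginning with $1^{2e}0$. Its probability $\beta=\sum_{e\in D}4^{-e-1}$ computes $D$. By \eqref{split}, a universal probability is the sum of some $2^{-c}\beta$ and a $Y$-left-c.e.\ real. If it were $Y$-computable, then $\beta$ would be $Y$-right-c.e.\ as well as $Y$-left-c.e., and $Y$ would compute $D$.
\end{proof}

\section{Probabilities of arbitrary Borel properties}
In this section we prove Theorem \ref{main}. In view of Lemma \ref{vector}, the task in case (c) is to show that probabilities can be negated and multiplied by integers, up to rational summands. Mixing machines achieves neither, so we use the structure of the Wadge class of $A_P$.

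For a Borel Wadge class $\Gamma$ on $\NN\times2^\omega$, let $\FF(\Gamma)=\{m_B:B\in\Gamma\}$. Then $\FF(\check\Gamma)=1-\FF(\Gamma)$. Also $\FF(\Gamma)$ is closed under averages of two functions, because the first bit of $X$ can select one of two continuous reductions. Hence it is closed under convex combinations with dyadic weights.

\subsection{Decomposing a Wadge class}
Call $\Gamma$ \emph{$\zeta$-closed} if $\bigcup_j(B_j\cap D_j)\in\Gamma$ whenever the $B_j$ are in $\Gamma$ and the $D_j$ are pairwise disjoint $\bS_\zeta$ sets. A nontrivial $\zeta$-closed Wadge class contains $\bS_\zeta$. The next two lemmas are routine consequences of Theorem \ref{lsr}, of a kind familiar in Wadge theory.

\begin{lem}[Closure]\label{closure}
If $\Gamma$ has a description of level at least $\zeta$, then $\Gamma$ or $\check\Gamma$ is $\zeta$-closed.
\end{lem}
\begin{proof}
Follow the first argument of $S$ from the root of the description down to a leaf. Passing to the dual if necessary, assume that this leaf is $\{\emptyset\}$. We show by induction on such descriptions that $\Gamma$ is $\zeta$-closed. This is clear for $\{\emptyset\}$.

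Otherwise $\Gamma=S_\eta(\Gamma_0,\Gamma_1,\dots)$ with $\eta\geq\zeta$, and $\Gamma_0$ is $\zeta$-closed by induction. Write each $B_j$ in the form \eqref{form}, with sets $A_{j,p}$ and $C_{j,p}$. Then $\bigcup_j(B_j\cap D_j)$ agrees with $A_{j,p}$ on $C_{j,p}\cap D_j$, for $p\geq1$. Outside these pairwise disjoint $\bS_\eta$ sets it agrees with $\bigcup_j(A_{j,0}\cap D_j)\in\Gamma_0$. So it belongs to $\Gamma$.
\end{proof}

\begin{lem}[Decomposition]\label{decomp}
Let $\Gamma$ be a nontrivial non-selfdual Borel Wadge class. After replacing $\Gamma$ by its dual if necessary, there is $\zeta\geq1$ such that $\Gamma$ is $\zeta$-closed and each $B\in\Gamma$ has the form \eqref{form}, where
\begin{enumerate}[(i)]
\item the $C_p$ are pairwise disjoint $\bD_\zeta$ sets;
\item each $A_p$, $p\geq0$, lies in a non-selfdual class $\Lambda$ of smaller rank than $\Gamma$, such that $\Lambda\cup\check\Lambda\subseteq\Gamma$ and one of $\Lambda,\check\Lambda$ is $\zeta$-closed.
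\end{enumerate}
\end{lem}
\begin{proof}
Take a description of least rank, say $\Gamma=S_\zeta(\Gamma_0,\Gamma_1,\dots)$. By Lemma \ref{closure} we may assume that $\Gamma$ is $\zeta$-closed, and that lemma also applies to each $\Gamma_i$. Taking one $C_p$ to be the whole space, or all of them to be empty, shows that $\Gamma_i\subseteq\Gamma$. The inclusion is proper, since $\Gamma_i$ has smaller rank. So $\check\Gamma_i\subseteq\Gamma$ by \eqref{wadge}. For (i), split each $\bS_\zeta$ set into countably many disjoint $\bD_\zeta$ sets and reindex. This is possible also for $\zeta=1$, as the space is zero-dimensional.
\end{proof}

\subsection{Changing the sign of a probability}
The next lemma is the point at which the classes $\bS_\zeta$ and $\bP_\zeta$ differ from all others.

\begin{lem}[Change of sign]\label{sign}
Let $\Gamma$ be a nontrivial non-selfdual Borel Wadge class which is none of the classes $\bS_\zeta$, $\bP_\zeta$. For each $g\in\FF(\Gamma)$ there is $g'\in\FF(\Gamma)$ such that $g+4g'$ is an integer constant.
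\end{lem}
\begin{proof}
The statement is invariant under duality, so we may take $\Gamma$ and $\zeta$ as in Lemma \ref{decomp}. Then $\bS_\zeta\subseteq\Gamma$. The inclusion is proper by hypothesis, so $\bP_\zeta\subseteq\Gamma$ by \eqref{wadge}.

Let $g=m_B$, decompose $B$ as in Lemma \ref{decomp}, and put $C=\bigcup_pC_p$. Consider
\[
B_1=\bigcup_{p\geq1}(C_p\setminus A_p),\qquad B_2=\neg C,\qquad B_3=\neg A_0,\qquad B_4=A_0\cap C.
\]
All the $A_p$ and their complements are in $\Gamma$. So $B_3\in\Gamma$, and $B_1,B_4\in\Gamma$ by $\zeta$-closure. Also $B_2\in\bP_\zeta\subseteq\Gamma$.

A point of $C$ lies in exactly one of $B,B_1$, in exactly one of $B_3,B_4$, and not in $B_2$. A point outside $C$ lies in $B_2$, in exactly one of $B,B_3$, and in neither $B_1$ nor $B_4$. Thus every point lies in exactly two of the five sets. If $g'$ is the average of $m_{B_1},\dots,m_{B_4}$, then $g+4g'=2$.
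\end{proof}

\subsection{Magnifying a probability}
We first magnify events that are confined to a set of small measure. The device is rejection sampling.

\begin{lem}[Rare events]\label{rare}
Let $\Gamma$ be a $\zeta$-closed Borel Wadge class and let $k\geq1$. For $p\geq1$ let $A_p\in\Gamma$, and let the $C_p$ be pairwise disjoint $\bD_\zeta$ sets. There is $g\in\FF(\Gamma)$ such that
\[
g(z)=k\sum_p m_{A_p\cap C_p}(z)\qquad\text{whenever}\qquad k\sum_p m_{C_p}(z)\leq1.
\]
\end{lem}
\begin{proof}
Split $X$ into independent streams $X_0,X_1,\dots$, and let $s_p(z)=k\sum_{1\leq i<p}m_{C_i}(z)$. For $p,j\geq1$, let $D_{p,j}$ be the set of $(z,X)$ such that
\begin{itemize}
\item $s_p(z)<0.X_0<s_{p+1}(z)$;
\item $j$ is the least positive integer with $(z,X_j)\in C_p$.
\end{itemize}
These sets are pairwise disjoint. The first condition is $\bS_\zeta$ by Lemma \ref{measure}, and the second is $\bD_\zeta$. So $\zeta$-closure shows that $\Gamma$ contains
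\[
E=\bigcup_{p,j}\big(D_{p,j}\cap\{(z,X):(z,X_j)\in A_p\}\big).
\]
Suppose that $k\sum_p m_{C_p}(z)\leq1$. The contribution of the index $p$ to $m_E(z)$ is zero if $m_{C_p}(z)=0$. Otherwise it is
\[
k\,m_{C_p}(z)\sum_{j\geq1}\big(1-m_{C_p}(z)\big)^{j-1}m_{A_p\cap C_p}(z)=k\,m_{A_p\cap C_p}(z).
\]
Hence $g=m_E$ is as required.
\end{proof}

Write $a\equiv b$ if $a-b$ is rational.

\begin{defi}[Magnifiable functions]
A function $f:\NN\to\mathbb{R}$ is $\Gamma$-magnifiable if for each integer $k\geq1$ there is a countable $\GG\subseteq\FF(\Gamma)$ such that, for every $z$, there are $g,h\in\GG$ with $kf(z)\equiv g(z)-h(z)$.
\end{defi}

The countability of $\GG$ is what will allow one oracle to serve for all machines. The notion is the same for $\Gamma$ and $\check\Gamma$, and it persists when $\Gamma$ is enlarged. The $\Gamma$-magnifiable functions are clearly closed under negation. They are also closed under sums: if $2kf_i(z)\equiv g_i(z)-h_i(z)$ for $i=1,2$, then
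\begin{equation}\label{sum}
k(f_1+f_2)(z)\equiv\frac{g_1+g_2}{2}(z)-\frac{h_1+h_2}{2}(z).
\end{equation}

\begin{lem}[Magnification]\label{magnify}
If $\Gamma$ is a non-selfdual Borel Wadge class, then every function in $\FF(\Gamma)$ is $\Gamma$-magnifiable.
\end{lem}
\begin{proof}
We use induction on the rank of $\Gamma$. For trivial classes the function is the constant $0$ or $1$, and we take $g=h$. Otherwise, since the statement is invariant under duality, take $\Gamma$ and $\zeta$ as in Lemma \ref{decomp}.

First, $m_C$ is $\Gamma$-magnifiable for each $C\in\bD_\zeta$. Given $k$, the sets
\[
\{(z,X):0.X<k\,m_C(z)-i\},\qquad 0\leq i<k,
\]
are in $\bS_\zeta\subseteq\Gamma$. For each $z$, one of them has a section of measure exactly $k\,m_C(z)-i$. Their measure functions and the zero function form a suitable family.

Second, let $C\in\bD_\zeta$ and $A\in\Lambda$, where $\Lambda$ is as in Lemma \ref{decomp}(ii). We claim that $m_{A\cap C}$ is $\Gamma$-magnifiable. If $\Lambda$ is $\zeta$-closed, then $A\cap C\in\Lambda\subseteq\Gamma$ and the induction hypothesis applies. If $\check\Lambda$ is $\zeta$-closed, the hypothesis applies to $C\setminus A\in\check\Lambda\subseteq\Gamma$, and $m_{A\cap C}=m_C-m_{C\setminus A}$.

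Now decompose $B\in\Gamma$ as in Lemma \ref{decomp}. For each $N$ we have $m_B=f_N+t_N$, where
\[
f_N=m_{A_0}+\sum_{1\leq p\leq N}\big(m_{A_p\cap C_p}-m_{A_0\cap C_p}\big),\qquad
t_N=\sum_{p>N}m_{A_p\cap C_p}-\sum_{p>N}m_{A_0\cap C_p}.
\]
By the second step, each $f_N$ is $\Gamma$-magnifiable. Fix $k$, and let $\GG_N$ be a family witnessing this for the factor $2k$. Apply Lemma \ref{rare}, with the factor $2k$, to each of the two sums in $t_N$. We obtain $g_N,h_N\in\FF(\Gamma)$ such that
\[
2k\,t_N(z)=g_N(z)-h_N(z)\qquad\text{whenever}\qquad 2k\sum_{p>N}m_{C_p}(z)\leq1.
\]
The $C_p$ are disjoint, so every $z$ satisfies this inequality for some $N$. By \eqref{sum}, the countably many functions $(g+g_N)/2$ and $(g+h_N)/2$, for $N\in\Nat$ and $g\in\GG_N$, form the required family for $m_B$ and $k$.
\end{proof}

\subsection{From Wadge classes to universal machines}
It remains to apply these lemmas to the Wadge class of $A_P$. The next argument is the topological version of the fixed-point proof of Rice's theorem.

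\begin{lem}[Properties are non-selfdual]\label{rice}
The Wadge class of $A_P$ is non-selfdual.
\end{lem}
\begin{proof}
Suppose that $\phi$ is continuous and $x\in A_P\Leftrightarrow\phi(x)\notin A_P$ for all $x$. Build $x$ by copying the entries of $\phi(x)$ in order. If the part of $x$ built so far determines the next entry of $\phi(x)$, append that entry. Otherwise append $0$. By continuity, every entry is eventually copied. So $x$ is $\phi(x)$ with zeros inserted, and $[x]=[\phi(x)]$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Gamma$ be the Wadge class of $A_P$. We take $Z_\ast$ to compute a presentation of $\xi$, Borel codes witnessing the complexity of $A_P$, a name in $A_P$ and a name outside it. We also let it compute the countably many continuous maps chosen below. Let $Z\geq_T Z_\ast$. The two names give $0,1\in\ALL^Z(P)$.

In case (a), $\bS_\xi\subseteq\Gamma$ by \eqref{wadge}. Using the fixed presentation of $\xi$, take the usual universal $\bS_\xi$ set $E\subseteq\NN\times2^\omega$. For every $Z$ computing that presentation, each $\Sigma^0_\xi(Z)$ class is a section of $E$ at some $z\leq_T Z$. Choose a continuous $\phi$ with $E=\phi^{-1}(A_P)$. The $Z$-machines $X\mapsto[\phi(z,X)]$, for $z\leq_T Z$, show that $P$ is $\Sigma^0_\xi(Z)$-hard. Since $P$ is $\Sigma^0_\xi(Z)$, Theorem \ref{hard}(a) applies. Case (b) follows by taking complements.

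In case (c), $\Gamma$ is nontrivial, and it is non-selfdual by Lemma \ref{rice}. It is not $\bS_\zeta$ or $\bP_\zeta$ for $\zeta<\xi$, by the minimality of $\xi$. Nor is it one of these classes for $\zeta\geq\xi$, since $A_P\in\bD_\xi$. So Lemmas \ref{sign} and \ref{magnify} both apply.

Let $F(z,X)$ be the name produced by simulating the machine with index $z(0)$, fixed oracle $\{n:z(n+1)>0\}$ and input $X$. The map $F$ is continuous, so $f=m_{F^{-1}(A_P)}$ belongs to $\FF(\Gamma)$. Every member of $\ALL^Z(P)$ is $f(z)$ for some $z\leq_T Z$.

Let $\GG$ be a family given by Lemma \ref{magnify} for $f$ and $k=16$. For $g,h\in\GG$ put
\[
u_{g,h}=\frac{4g'+h}{8},
\]
where $g'$ comes from Lemma \ref{sign}. This is a dyadic convex combination of $g'$, $h$ and $0$, so it lies in $\FF(\Gamma)$. Choose a continuous $\phi_{g,h}$ such that $u_{g,h}$ is the measure function of $\phi_{g,h}^{-1}(A_P)$. These are the maps that $Z_\ast$ computes, and they do not depend on $Z$.

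Let $\alpha=f(z)$ with $z\leq_T Z$. There are $g,h\in\GG$ with $16\alpha\equiv g(z)-h(z)$. Since $-g(z)\equiv4g'(z)$, we get
\[
-2\alpha\equiv u_{g,h}(z).
\]
The right-hand side is the probability of $P$ on the $Z$-machine $X\mapsto[\phi_{g,h}(z,X)]$. Hence $G=\Rat+\ALL^Z(P)$ is closed under multiplication by $-2$.

The set $G$ is also closed under rational convex combinations. If $\beta\in G$, then $G$ contains every $(-2)^n\beta$, and therefore every rational multiple of $\beta$. It is then closed under sums, because a sum is twice an average. So $G$ is a vector space over $\Rat$, and Lemma \ref{vector} gives the stated equalities. Finally, $P$ is both $\Sigma^0_\xi(Z)$ and $\Pi^0_\xi(Z)$, so the members of $G$ are $Z^{[\xi]}$-computable by Lemma \ref{measure}.
\end{proof}

One can say a little more about $G$. For each $\zeta$ with $1\leq\zeta<\xi$, the argument for case (a) shows that $P$ is both $\Sigma^0_\zeta(Z)$-hard and $\Pi^0_\zeta(Z)$-hard on a cone. So, after enlarging $Z_\ast$, the proof of Theorem \ref{hard}(c) gives $\DD^Z_\zeta\subseteq G$ for all such $\zeta$. Equality holds on a cone when $P$ is a finite Boolean combination of $\bS_\zeta$ properties.

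\end{document}
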